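# A sharp expansion theorem for discrete symplectic systems and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemánek proved an eigenfunction expansion for discrete symplectic systems with general linear dependence on the spectral parameter. His theorem assumes separated boundary conditions and an Atkinson-type condition, gives equality in a seminorm, and bounds the number of eigenvalues from above. We remove both assumptions and replace the bound by an exact formula. We also count the eigenvalues below any real number and determine exactly when the expansion holds pointwise. On the half-line we describe the non-expandable sequences up to a subspace of dimension at most $n$. Finally, we characterize the matrix measures that occur as spectral measures, on each finite interval and on the half-line. Unlike the spectral measures of block Jacobi matrices, they need not have finite moments or finite mass.

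## 1. Setting and previous results

Let $J$ be a $2n\times2n$ matrix with $J^*=-J=J^{-1}$. For a subspace $U\subset\mathbb C^{2n}$ put
$$U^\omega=\{x:x^*Ju=0\text{ for all }u\in U\}.$$
We call $U$ *isotropic* if $U\subset U^\omega$ and *Lagrangian* if $U=U^\omega$.

Let $0\le N\le\infty$. For integers $0\le k\le N$ assume
$$S_k^*JS_k=J,\qquad \Psi_k=\Psi_k^*\ge0,\qquad \Psi_kJ\Psi_k=0,$$
and put
$$S_k(\lambda)=(I-\lambda J\Psi_k)S_k,\qquad (\mathscr Lz)_k=J(z_k-S_kz_{k+1}).$$
The discrete symplectic system is $z_k=S_k(\lambda)z_{k+1}$, or equivalently $\mathscr Lz=\lambda\Psi z$. The inhomogeneous equation $\mathscr Lz=\Psi f$ reads
$$S_kz_{k+1}=z_k+J\Psi_kf_k.\tag{1}$$

Write $\langle g,f\rangle=\sum_kg_k^*\Psi_kf_k$. Two sequences are equivalent if $\Psi f=\Psi g$, and $[f]$ denotes the class of $f$. The classes of finite norm form a Hilbert space $\mathcal H$. If $\mathscr Lz=\Psi f$, then $z$ determines $[f]$, and we write $Dz=[f]$.

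We fix a Lagrangian subspace $A$ and impose $z_0\in A$. For $N<\infty$ we also impose $z_{N+1}\in B$, with $B$ Lagrangian. In [Z], $A=\ker\alpha$ and $B=\ker\beta$.

**Coupled boundary conditions are included.** A general self-adjoint condition has the form $(z_0,z_{N+1})\in\Lambda$, with $\Lambda$ Lagrangian for $\operatorname{diag}(-J,J)$. Replace $z_k$ by $(z_0,z_k)$, and replace $J,S_k,\Psi_k$ by $\operatorname{diag}(-J,J)$, $\operatorname{diag}(I,S_k)$, $\operatorname{diag}(0,\Psi_k)$. Take $A$ to be the diagonal and $B=\Lambda$. This standard doubling (cf. [SZ]) preserves solutions and inner products.

Fix a matrix $Z_0$ whose columns are an orthonormal basis of $A$. Let $Z_k(\lambda)$ be the matrix solution starting at $Z_0$. It is a polynomial of degree at most $k$. Put
$$X=\{\xi\in\mathbb C^n:\Psi_kZ_k(\lambda)\xi=0\text{ for all }k\}^\perp .$$
This space does not depend on $\lambda$, because a solution with $\Psi z=0$ solves the system for every $\lambda$. The *weak Atkinson condition* (WAC) says that $X=\mathbb C^n$.

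### Previous results

**Expansions.** Let $N<\infty$, let the boundary conditions be separated, and assume WAC. Zemánek [Z, Theorems 1.2 and 3.3] proves that the number $r$ of independent eigenfunctions satisfies
$$r\le\min\Big\{n(N+1),\ \sum_k\operatorname{rank}\Psi_k\Big\}.\tag{2}$$
He also proves that each solution of $\mathscr Lz=\Psi f$ satisfying the boundary conditions equals its eigenfunction series in the seminorm.

For a special block form of the weight, Bohner, Došlý and Kratz [BDK] give a Rayleigh principle and an expansion of a larger class of sequences. The theorem of [Z] does not contain theirs [Z, Remark 3.4].

The associated self-adjoint linear relations are described in [ZC]. For symmetric differential systems, Mogilevskii [M1, M2] shows under definiteness assumptions that the Fourier transform is a partial isometry whose kernel is a multivalued part. He also studies convergence of its inverse. That theory is relevant here because $I+\lambda J\Psi_k=\exp(\lambda J\Psi_k)$.

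**Counting.** An exact eigenvalue count is known for vector Sturm–Liouville difference equations with invertible leading coefficients and positive definite weights [SC]; see also [RZ, §3.1]. Oscillation theorems for symplectic systems count the eigenvalues in an interval in terms of focal points [ES, E].

**The converse problem.** The scalar case is classical moment theory; see [K] for its form for canonical systems. Matrix results include the inverse theory of band matrices [KPS, AT] and the description of canonical solutions of the matrix moment problem [Za]. These concern measures with all moments finite.

## 2. Results

Put $K_k=\ker\Psi_k$ and $W_k=\operatorname{ran}J\Psi_k$. Then $W_k\subset K_k=W_k^\omega$. Define, independently of $\lambda$,
$$L_0=A,\qquad L_{k+1}=S_k^{-1}\big((L_k\cap K_k)+W_k\big),\tag{3}$$
$$\rho_k=\dim(\Psi_kL_k),\qquad \delta_k=\dim(L_k\cap W_k).$$
A *solution at infinity* is a sequence $y$ with
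$$y_0\in A,\qquad y_k\in K_k,\qquad S_ky_{k+1}-y_k\in W_k\qquad(0\le k\le N).\tag{4}$$
Equivalently, $y_0\in A$, $[y]=0$, and $\mathscr Ly=\Psi f$ for some $f$.

### Finite intervals

Let $N<\infty$. We use three spaces.

- $\mathcal A$ consists of all $z$ with $z_0\in A$, $z_{N+1}\in B$ and $\mathscr Lz=\Psi f$ for some $f$.
- $\mathcal Y\subset\mathcal A$ consists of the solutions at infinity with $y_{N+1}\in B$.
- $\mathcal N=\{y\in\mathcal Y:\mathscr Ly=0\}$ consists of the solutions of the eigenvalue problem that have norm zero. WAC implies $\mathcal N=0$.

Put $q(y,z)=\sum_ky_k^*(\mathscr Lz)_k$. The signature of a Hermitian form, written $\operatorname{sign}$, is its number of positive squares minus its number of negative squares.

**Theorem A.** *Let $N<\infty$ and let $A,B$ be any Lagrangian subspaces. No Atkinson condition is assumed.*

**(a) Exact count.** *There are real numbers $\lambda_1\le\dots\le\lambda_r$ and orthonormal eigenfunctions $z^1,\dots,z^r$ such that, for every $\lambda\in\mathbb C$, the solution space of the eigenvalue problem is $\mathcal N\oplus\operatorname{span}\{z^j:\lambda_j=\lambda\}$. Their number is*
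$$r=\sum_{k=0}^N\rho_k-\dim(L_{N+1}\cap B)+\dim\mathcal N.\tag{5}$$

**(b) Expandable sequences.** *There is an orthogonal decomposition $\mathcal H=\operatorname{span}\{[z^j]\}\oplus D\mathcal Y$, and the first summand equals $[\mathcal A]$. Thus an arbitrary sequence $h$ satisfies $\|h-\sum_j\langle z^j,h\rangle z^j\|=0$ if and only if $q(h,y)=0$ for all $y\in\mathcal Y$.*

**(c) Pointwise expansion.** *Every $z\in\mathcal A$ satisfies*
$$z_k=\sum_{j=1}^r\langle z^j,z\rangle z^j_k+y_k\qquad(0\le k\le N+1),$$
*where $y\in\mathcal Y$ and $Dy$ is the orthogonal projection of $Dz$ onto $D\mathcal Y$. The remainder $y$ vanishes for all $z\in\mathcal A$ if and only if $\delta_0=\dots=\delta_N=0$ and $L_{N+1}\cap B=0$.*

**(d) Rayleigh principle.** *For $1\le j\le r$,*
$$\lambda_j=\min\{q(z,z):z\in\mathcal A,\ \|z\|=1,\ z\perp z^1,\dots,z^{j-1}\}.$$

**(e) Counting function.** *For $t\in\mathbb R$ put $B_k(t)=S_k(t)\cdots S_N(t)B$. Let $Q_{k,t}$ be the Hermitian quadratic form $(a,b)\mapsto b^*Ja$ on $\{(a,b)\in L_k\times B_k(t):b-a\in W_k\}$. Then*
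$$\sum_{j=1}^r\operatorname{sgn}(\lambda_j-t)=\sum_{k=0}^N\operatorname{sign}Q_{k,t}.$$
*In particular, if $t$ is none of the $\lambda_j$, then exactly $\frac12\big(r-\sum_k\operatorname{sign}Q_{k,t}\big)$ of them lie below $t$.*

It follows that the numbers of negative, zero and positive $\lambda_j$ depend on the weights only through their kernels.

### Arbitrary intervals

Call $z$ *terminating* if $z_{N+1}=0$ when $N<\infty$, or if $z_k=0$ for all large $k$ when $N=\infty$. Put
$$T_0=\{([z],[f]):\mathscr Lz=\Psi f,\ z_0\in A,\ z\text{ terminating}\}.$$
A *realization* is a self-adjoint linear relation $T\supset T_0$ in $\mathcal H$. For $N<\infty$, the realizations are exactly the boundary value problems of Theorem A (Lemma 2 below). For $N=\infty$, they exist whenever $T_0$ has equal deficiency indices, for example for real data.

A realization is the orthogonal sum of $\{0\}\times\mathcal M$, where $\mathcal M=\{f:(0,f)\in T\}$, and a self-adjoint operator in $\mathcal M^\perp$. Let $E$ be the projection-valued measure of that operator, extended by zero on $\mathcal M$.

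Let $\mathcal H_0\subset\mathcal H$ consist of the classes of finitely supported sequences. For $f\in\mathcal H_0$ define the vector polynomial
$$\hat f(\lambda)=\sum_kZ_k(\bar\lambda)^*\Psi_kf_k .$$
A *matrix measure* will mean a locally finite Borel measure on $\mathbb R$ whose values are positive semidefinite $n\times n$ matrices.

**Theorem B.** *Let $N\le\infty$ and let $T$ be any realization.*

**(a)** *There is a unique matrix measure $\tau$, whose values have range in $X$, such that*
$$\langle g,E(\Delta)f\rangle=\int_\Delta\hat g^*\,d\tau\,\hat f\qquad(f,g\in\mathcal H_0,\ \Delta\text{ Borel}).\tag{6}$$
*It satisfies $\int(1+t^2)^{-1}d\tau<\infty$. The map $f\mapsto\hat f$ extends to a partial isometry $F$ from $\mathcal H$ onto $L^2(\tau)$ with kernel $\mathcal M$, and $FE(\Delta)=1_\Delta F$.*

**(b)** *If $\mathscr Lz=\Psi f$, $z_0\in A$ and $([z],[f])\in T$, then for every $k$*
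$$z_k=\lim_{\ell\to\infty}\int_{[-\ell,\ell]}Z_k(t)\,d\tau(t)\,(F[z])(t)+y_k .$$
*Here $y$ is a solution at infinity and $Dy$ is the projection of $[f]$ onto $\mathcal M$. Under WAC, $y=0$ if and only if $[f]\perp\mathcal M$.*

**(c)** *The space $\mathcal M_0=\{Dy:y\text{ is a terminating solution at infinity}\}$ lies in $\mathcal M$ and has dimension $\sum_k\delta_k$. If $N=\infty$, then*
$$\dim(\mathcal M\ominus\overline{\mathcal M_0})\le n-\limsup_{k\to\infty}\rho_k ,\tag{7}$$
*and this bound is sharp.*

We call $\tau$ the *spectral measure* of $T$. Suppose $N<\infty$ and WAC holds, and write $z^j=Z(\lambda_j)\eta_j$. Then $\tau(\Delta)=\sum_{\lambda_j\in\Delta}\eta_j\eta_j^*$, so $\tau$ is the measure of the spectral function used in [Z].

### The converse

Let $\mathcal P_N(\tau)$ be the space of polynomials $p\in\mathbb C^n[t]$ with $\deg p\le N$ and $\int p^*d\tau\,p<\infty$.

**Theorem C.** *Fix $J,A,Z_0$ and $0\le N\le\infty$. For a matrix measure $\tau$ the following are equivalent.*

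*(i) $\tau$ is the spectral measure of a realization of some system with this $N$.*

*(ii) The same holds for a system that has $S_k=I$ and satisfies WAC.*

*(iii) $\int(1+t^2)^{-1}d\tau<\infty$, the space $\mathcal P_N(\tau)$ is dense in $L^2(\tau)$, and $\{p(0):p\in\mathcal P_N(\tau)\}=\mathbb C^n$.*

*For $N<\infty$, condition (iii) says that $\tau$ has finite support and*
$$\operatorname{rank}\Big(\int t^{i+j}d\tau\Big)_{i,j=0}^N=\sum_t\operatorname{rank}\tau(\{t\}).$$

**What is new.** To my knowledge, formula (5), the criterion in A(c), the formula in A(e), Theorem B(c) and Theorem C are new. Theorem A(d) extends the Rayleigh principle to general linear dependence on $\lambda$. Corollary 3 gives the exact condition under which the expansion of [BDK] holds.

The abstract diagonalization behind Theorem A is standard. Parts B(a) and B(b) are discrete counterparts of results in [M1, M2]. We prove them because we need them without definiteness.

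## 3. Preliminaries

We have $S_kz_{k+1}=z_k+J(\mathscr Lz)_k$. Suppose the jumps $S_ky_{k+1}-y_k$ and $S_kz_{k+1}-z_k$ lie in a common isotropic subspace. Expanding $(S_ky_{k+1})^*J(S_kz_{k+1})$ gives the Lagrange identity
$$y_{k+1}^*Jz_{k+1}-y_k^*Jz_k=(\mathscr Ly)_k^*z_k-y_k^*(\mathscr Lz)_k.\tag{8}$$
It applies to any two solutions of equations of the form (1), since $W_k$ is isotropic.

For an integer $0\le m\le N+1$, let $\mathcal Y_m$ be the space of $(y_0,\dots,y_m)$ that have $y_0\in A$ and satisfy the other conditions in (4) for $k<m$.

**Lemma 1.** *Each $L_k$ is Lagrangian, and $\rho_k+\delta_k=\operatorname{rank}\Psi_k$. The map $y\mapsto y_m$ sends $\mathcal Y_m$ onto $L_m$, and its kernel has dimension $\sum_{k<m}\delta_k$.*

*Proof.* The first step is standard symplectic reduction. Let $L$ be Lagrangian, let $W$ be isotropic of dimension $w$, and put $\delta=\dim(L\cap W)$. Since $(L\cap W^\omega)^\omega=L+W$, we have
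$$\dim(L\cap W^\omega)=n-w+\delta.$$
The space $(L\cap W^\omega)+W$ is isotropic of dimension $(n-w+\delta)+w-\delta=n$, so it is Lagrangian. By induction all $L_k$ are Lagrangian, and
$$\rho_k=n-\dim(L_k\cap K_k)=\operatorname{rank}\Psi_k-\delta_k.$$

We have $\mathcal Y_0=L_0$. Suppose $\mathcal Y_m$ maps onto $L_m$. To obtain $\mathcal Y_{m+1}$, first impose $y_m\in K_m$, which lowers the dimension by $\rho_m$. Then choose an arbitrary jump in $W_m$, which raises it by $\operatorname{rank}\Psi_m$. Hence $\dim\mathcal Y_{m+1}=\dim\mathcal Y_m+\delta_m$. By (3), the possible values of $y_{m+1}$ form exactly $L_{m+1}$. ∎

## 4. Proof of Theorem A

**The dimension of $\mathcal A$.** A pair $(a,[f])\in A\times\mathcal H$ determines a solution $z$ of (1) with $z_0=a$. The space $\mathcal A$ is isomorphic to the kernel of
$$A\times\mathcal H\to\mathbb C^{2n}/B,\qquad(a,[f])\mapsto z_{N+1}+B.$$
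The linear functionals on $\mathbb C^{2n}/B$ are $x\mapsto b^*Jx$ with $b\in B$. Given $b$, let $y$ solve $\mathscr Ly=0$ with $y_{N+1}=b$. By (8),
$$b^*Jz_{N+1}=y_0^*Ja-\langle y,f\rangle .$$
This vanishes for all $(a,[f])$ exactly when $y_0\in A$ and $[y]=0$, that is, when $y\in\mathcal N$. The map therefore has rank $n-\dim\mathcal N$. Together with Lemma 1, this gives
$$\dim\mathcal A=\dim\mathcal H+\dim\mathcal N,\qquad \dim\mathcal Y=\sum_k\delta_k+\dim(L_{N+1}\cap B).\tag{9}$$

**Parts (a) and (b).** By (8) and the boundary conditions,
$$q(y,z)=\langle y,Dz\rangle=\langle Dy,z\rangle\qquad(y,z\in\mathcal A).\tag{10}$$
The kernel of $z\mapsto[z]$ on $\mathcal A$ is $\mathcal Y$, so (10) gives $[\mathcal A]\perp D\mathcal Y$. These two spaces have dimensions $\dim\mathcal A-\dim\mathcal Y$ and $\dim\mathcal Y-\dim\mathcal N$. By (9),
$$\mathcal H=[\mathcal A]\oplus D\mathcal Y .$$
Also $\dim\mathcal H=\sum_k\operatorname{rank}\Psi_k=\sum_k(\rho_k+\delta_k)$. Hence $r:=\dim[\mathcal A]$ is given by (5).

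Let $P$ be the orthogonal projection onto $[\mathcal A]$. The operator $H[z]=PDz$ on $[\mathcal A]$ is well defined, because $PD\mathcal Y=0$. It is Hermitian by (10). Choose an orthonormal eigenbasis $[u^j]$, with $u^j\in\mathcal A$ and eigenvalues $\lambda_j$. Then
$$Du^j=\lambda_j[u^j]+Dy^j$$
for some $y^j\in\mathcal Y$. The sequence $z^j=u^j-y^j$ satisfies $[z^j]=[u^j]$ and $\mathscr Lz^j=\lambda_j\Psi z^j$.

Now let $z\in\mathcal A$ satisfy $\mathscr Lz=\lambda\Psi z$. Then $H[z]=\lambda[z]$. After subtracting a combination of those $z^j$ with $\lambda_j=\lambda$, we are left with a solution of norm zero, which lies in $\mathcal N$. Conversely, elements of $\mathcal N$ solve the problem for every $\lambda$. This proves (a). Part (b) follows because $q(h,y)=\langle h,Dy\rangle$.

**Parts (c) and (d).** Put $c_j=\langle z^j,z\rangle$ and $y=z-\sum_jc_jz^j$. By (b), $[y]=0$, so $y\in\mathcal Y$. The identity $Dz=\sum_j\lambda_jc_j[z^j]+Dy$ identifies $Dy$ as the stated projection.

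An element of $\mathcal Y$ is its own remainder. So the remainder always vanishes if and only if $\mathcal Y=0$, and (9) gives the criterion in (c).

By (10), $\mathcal Y$ is $q$-orthogonal to all of $\mathcal A$. Therefore
$$q(z,z)=\sum_j\lambda_j|c_j|^2,\qquad\|z\|^2=\sum_j|c_j|^2,\tag{11}$$
which proves (d).

**Part (e).** Replacing $S_k$ by the symplectic matrix $S_k(t)$ shifts all $\lambda_j$ by $-t$. It does not change the spaces $L_k$, because $I+tJ\Psi_k$ is the identity on $K_k$. So we may assume $t=0$.

We use a standard fact. For a Hermitian form on a finite-dimensional space $V$, and any subspace $U$ with orthogonal space $U^q$,
$$\operatorname{sign}V=\operatorname{sign}U+\operatorname{sign}U^q.\tag{12}$$
To see this, split off a nondegenerate complement of $U\cap U^q$ in $U$, and factor out the radical of $V$. The form is then nondegenerate and vanishes on $U$. In that case $V$ is the orthogonal sum of a hyperbolic space and a complement of $U$ in $U^q$, which gives (12).

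Put
$$\mathcal A_m=\{z\in\mathcal A:\Psi_kz_k=0\text{ for }k<m\},\qquad \mathcal G_m=\{z\in\mathcal A_m:(\mathscr Lz)_k=0\text{ for }k>m\}.$$
Thus $\mathcal A_0=\mathcal A$ and $\mathcal A_{N+1}=\mathcal Y$. We claim that, for $0\le m\le N$, the $q$-orthogonal space of $\mathcal A_{m+1}$ in $\mathcal A_m$ is $\mathcal G_m+\mathcal Y$.

Both summands are $q$-orthogonal to $\mathcal A_{m+1}$ by (10). The reverse inclusion is trivial for $m=N$, since $\mathcal G_N=\mathcal A_N$. For $m<N$, consider the problem on $[m+1,N]$ with boundary subspaces $L_{m+1}$ and $B$. By Lemma 1, its spaces $\mathcal A$ and $\mathcal Y$ are exactly the restrictions of $\mathcal A_{m+1}$ and $\mathcal Y$.

Let $z\in\mathcal A_m$ be $q$-orthogonal to $\mathcal A_{m+1}$. Apply (b) for the shorter problem to the restriction of $Dz$. It gives $y\in\mathcal Y$ with $(\mathscr Ly)_k=(\mathscr Lz)_k$ for $k>m$. Then $z-y\in\mathcal G_m$, which proves the claim.

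For $z\in\mathcal G_m$ put $a=z_m$ and $b=S_mz_{m+1}$. By Lemma 1, the map $z\mapsto(a,b)$ sends $\mathcal G_m$ onto the domain of $Q_{m,0}$. Only the term $k=m$ contributes to $q(z,z)$, and $q(z,z)$ is real. Hence
$$q(z,z)=a^*J(a-b)=-a^*Jb=b^*Ja .$$
Since $\mathcal Y$ lies in the radical of $q$, formula (12) gives
$$\operatorname{sign}q|_{\mathcal A_m}=\operatorname{sign}q|_{\mathcal A_{m+1}}+\operatorname{sign}Q_{m,0}.$$
Sum over $m$, and use (11) and $q|_{\mathcal Y}=0$. ∎

## 5. Proof of Theorem B

Since $\xi^*\hat f(\lambda)=\langle Z(\bar\lambda)\xi,f\rangle$, we have
$$\{\hat f(\lambda):f\in\mathcal H_0\}=X\qquad\text{for every }\lambda.\tag{13}$$
If $z$ is terminating and $\mathscr Lz=\Psi h$, then (8) with $y=Z(\bar\lambda)$ gives
$$\hat h(\lambda)-\lambda\hat z(\lambda)=Z_0^*Jz_0\qquad\text{for every }\lambda.\tag{14}$$
The right side is zero exactly when $z_0\in A$.

For $f\in\mathcal H_0$, the backward recursion $z_k=S_k(\lambda)z_{k+1}-J\Psi_kf_k$ gives a terminating solution of $\mathscr Lz=\Psi(\lambda z+f)$. Applying (14) to it, we get
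$$\hat f(\lambda)=0\quad\Longrightarrow\quad f=h-\lambda u\ \text{ for some }(u,h)\in T_0.\tag{15}$$

**Lemma 2.** *Let $T$ be a realization. For each $(u,f)\in T$ there is $z$ with $[z]=u$, $z_0\in A$ and $\mathscr Lz=\Psi f$. If $N<\infty$, the realizations are exactly the relations $T_B=\{([z],Dz):z\in\mathcal A\}$ with $B$ Lagrangian.*

*Proof.* Solve $\mathscr Lv=\Psi f$ with $v_0=0$. Let $h\in\mathcal H_0$ satisfy $\hat h(0)=0$. By (15) there is a terminating $x$ with $x_0\in A$ and $\mathscr Lx=\Psi h$. Identity (8) and the symmetry of $T$ give
$$\langle v,h\rangle=\langle f,x\rangle=\langle u,h\rangle.$$
So the functional $h\mapsto\langle u-v,h\rangle$ on $\mathcal H_0$ factors through $\hat h(0)$. It therefore equals $\langle Z(0)\xi,h\rangle$ for some $\xi$. Take $z=v+Z(0)\xi$.

Let $N<\infty$. Each $T_B$ contains $T_0$, is symmetric by (10), and has dimension $\dim\mathcal H$ by (9). So it is a realization.

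Conversely, given $T$, let $W$ be the space of end values $z_{N+1}$ of all representatives $z$ as in the first assertion. It is isotropic by (8). By the proof of Lemma 1, $B=(A\cap W^\omega)+W$ is Lagrangian. Then $T\subset T_B$. Both relations are self-adjoint, so they are equal. ∎

**Part (a).** We use Krein's method of directing functionals; see [LT] for its version for linear relations.

Choose a finite scalar measure $\nu$ with the same null sets as $E$. The spaces $\mathcal H_0$ and $T_0$ have countable algebraic bases. Taking Radon–Nikodym derivatives on a basis of $\mathcal H_0$, we obtain sesquilinear forms $\kappa_t$ on $\mathcal H_0$ with
$$d\langle g,E(t)f\rangle=\kappa_t(g,f)\,d\nu(t).$$
Outside a single $\nu$-null set, the following both hold:

- $\kappa_t\ge0$. It suffices to check this on complex rational combinations of basis vectors.
- $\kappa_t(g,h-tu)=0$ for all $g\in\mathcal H_0$ and $(u,h)\in T_0$. It suffices to check this on bases, where it follows from $T_0\subset T$.

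For such $t$, (15) shows that $\kappa_t(g,f)=0$ whenever $\hat f(t)=0$. By (13), there is a unique matrix $w(t)\ge0$ with range in $X$ such that
$$\kappa_t(g,f)=\hat g(t)^*w(t)\hat f(t).$$

Given $t_0\in\mathbb R$, choose $f_i\in\mathcal H_0$ such that the columns of $C(t)=(\hat f_i(t))_i$ form a basis of $X$ for $t$ near $t_0$. With $C^+=(C^*C)^{-1}C^*$, we have there
$$w=(C^+)^*\big(\kappa_t(f_i,f_j)\big)_{i,j}\,C^+ .$$
So $w$ is measurable and locally $\nu$-integrable, and $d\tau=w\,d\nu$ satisfies (6). The same local inversion shows that (6) determines $\tau$.

Taking $\Delta=\mathbb R$ in (6) gives $\|\hat f\|_\tau=\|E(\mathbb R)f\|$. Hence the transform extends to a partial isometry $F$ with kernel $\mathcal M$, and (6) extends to all of $\mathcal H$. Expanding $\|FE(\Delta)f-1_\Delta Ff\|_\tau^2$ by means of (6) gives zero.

Let $\phi$ be orthogonal to the range of $F$. Then $\int_\Delta\hat f^*w\phi\,d\nu=0$ for all $\Delta$ and all $f\in\mathcal H_0$. Using a countable basis and (13), we get $w(t)\phi(t)\in X\cap X^\perp=0$ almost everywhere. So $\phi=0$ in $L^2(\tau)$, and $F$ is onto.

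Finally let $\eta\in X$. Choose $f$ with $\hat f(0)=\eta$, and let $z$ be the terminating solution of $\mathscr Lz=\Psi f$. By (14), $\eta=\hat f(t)-t\hat z(t)$ for all $t$. Hence $\eta/(t-i)\in L^2(\tau)$. This proves $\int(1+t^2)^{-1}d\tau<\infty$.

**Part (b).** Put $\phi=F[z]$, so that $t\phi=F[f]\in L^2(\tau)$. With $\Delta_\ell=[-\ell,\ell]$, define
$$x^\ell_k=\int_{\Delta_\ell}Z_k(t)\,d\tau\,\phi,\qquad h^\ell_k=\int_{\Delta_\ell}tZ_k(t)\,d\tau\,\phi .$$
Then $\mathscr Lx^\ell=\Psi h^\ell$. Pairing with $\mathcal H_0$ and using (6) shows that
$$[x^\ell]=E(\Delta_\ell)[z],\qquad[h^\ell]=E(\Delta_\ell)[f].$$
In particular $\Psi_kh_k^\ell$ converges for each $k$.

The initial values $x_0^\ell=Z_0\int_{\Delta_\ell}d\tau\,\phi$ converge by Cauchy–Schwarz, because $(1+t^2)^{1/2}\phi\in L^2(\tau)$ and $\int(1+t^2)^{-1}d\tau<\infty$. By (1) and induction on $k$, each $x_k^\ell$ converges to some $x_k$.

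The limit satisfies $x_0\in A$, $[x]=[z]$ and $Dx=E(\mathbb R)[f]$. So $y=z-x$ has the stated properties. If $Dy=0$, then $y=Z(0)\xi$ with $\xi\in X^\perp$, and WAC forces $y=0$. Conversely, $y=0$ gives $Dy=0$.

**Part (c).** We have $\mathcal M_0\subset\mathcal M$ because $T_0\subset T$. Solutions at infinity that vanish from index $m$ on correspond to the kernel in Lemma 1. The map $D$ is injective on terminating sequences. Hence $\dim\mathcal M_0=\sum_k\delta_k$.

Let $N=\infty$, and let $U$ be a finite-dimensional subspace of $\mathcal M\cap\mathcal M_0^\perp$. By Lemma 2 we can choose, linearly in $f\in U$, a solution at infinity $y^f$ with $Dy^f=f$. Choose $m$ with $\rho_m=\limsup_k\rho_k$, so large that $f\mapsto f1_{[0,m)}$ is injective on $U$.

Suppose $y^f_m=0$. Cutting $y^f$ off at $m$ gives a terminating solution at infinity, so $f1_{[0,m)}\in\mathcal M_0$. Then
$$\|f1_{[0,m)}\|^2=\langle f,f1_{[0,m)}\rangle=0,$$
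and hence $f=0$. So $f\mapsto y_m^f$ embeds $U$ in $L_m\cap K_m$, which has dimension $n-\rho_m$. This proves (7). Sharpness is shown in Section 7. ∎

## 6. Proof of Theorem C

Clearly (ii) implies (i).

Assume (i). Theorem B(a) gives the integrability condition. The transforms $\hat f$ lie in $\mathcal P_N(\tau)$ and are dense in $L^2(\tau)$. Their values at $0$ fill $X$. Constant vectors in $X^\perp$ have $\tau$-norm zero, so they also lie in $\mathcal P_N(\tau)$. This proves (iii).

Assume (iii). We construct the system from orthogonal polynomials. The use of the backward shift and of identity (16) follows an idea of de Branges [dB]. Two further difficulties arise here: moments may be infinite, and nonzero polynomials may have norm zero.

Let $Rp=(p(t)-p(0))/t$. This operator maps $\mathcal P_N(\tau)$ into itself. Indeed, $Rp$ is bounded on $[-1,1]$, and both $p(t)/t$ and $p(0)/t$ are square integrable outside that interval.

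**Step 1: polynomials of norm zero.** Let $\mathcal O\subset\mathbb C^n[t]$ be the space of polynomials of $\tau$-norm zero. It satisfies $t\mathcal O\subset\mathcal O$.

Order the monomials $t^je_i$ lexicographically by $(j,i)$. Let $\mathcal Q$ be the span of the monomials that are not the leading monomial of any element of $\mathcal O$. If $t^je_i$ is such a leading monomial, then so is $t^{j+1}e_i$. Hence $R\mathcal Q\subset\mathcal Q$.

Successive elimination of leading monomials writes each polynomial uniquely as
$$p=p'+p'',\qquad p'\in\mathcal Q,\quad p''\in\mathcal O,\quad\deg p',\deg p''\le\deg p .$$
In this section primes always denote these components. Define
$$\mathcal P=\{p\in\mathcal P_N(\tau):Rp\in\mathcal Q\},\qquad\mathcal P'=\mathcal Q\cap\mathcal P_N(\tau),\qquad\mathcal P''=\mathcal P\cap\mathcal O .$$
Then $R\mathcal P\subset\mathcal P'\subset\mathcal P$ and $\mathcal P=\mathcal P'\oplus\mathcal P''$.

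Choose any inner product $\langle\cdot,\cdot\rangle_0$ on $\mathcal P''$ and put
$$(p,s)=\langle p,s\rangle_\tau+\langle p'',s''\rangle_0\qquad(p,s\in\mathcal P).$$
This inner product is positive definite, and $\mathcal P'\perp\mathcal P''$. The space $\mathcal P'$ has the same image in $L^2(\tau)$ as $\mathcal P_N(\tau)$, so that image is dense. The completion of $\mathcal P$ is therefore $L^2(\tau)\oplus\overline{\mathcal P''}$.

**Step 2: a symplectic identity.** For $p\in\mathcal P$ put
$$\tilde p=Rp+\frac{t\,p(0)}{1+t^2}=\frac{Rp+tp}{1+t^2},\qquad\gamma(p)=\int d\tau\,\tilde p,\qquad\theta(p)=Z_0p(0)+JZ_0\gamma(p).$$
The integral converges by Cauchy–Schwarz, applied to the second expression for $\tilde p$.

Since $p=p(0)+tRp$, for real $t$ and any matrix $w$ we have
$$(Rp)^*ws-p^*wRs=(Rp)^*ws(0)-p(0)^*wRs=\tilde p^*ws(0)-p(0)^*w\tilde s .$$
Integrate this with $w$ the density of $\tau$ with respect to its trace. Using $Z_0^*Z_0=I$ and $Z_0^*JZ_0=0$, we obtain
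$$\theta(p)^*J\theta(s)=\gamma(p)^*s(0)-p(0)^*\gamma(s)=(Rp,s)-(p,Rs).\tag{16}$$
The product $\langle\cdot,\cdot\rangle_0$ contributes nothing here, because $(Rp)''=(Rs)''=0$.

**Step 3: the system.** Let $\mathcal F_k$ be the space of elements of $\mathcal P$ of degree at most $k$, with $\mathcal F_{-1}=0$. Put $\mathcal E_k=\mathcal F_k\ominus\mathcal F_{k-1}$, and let $V_k:\mathcal E_k\to\mathbb C^{2n}$ be the restriction of $\theta$. Define
$$S_k=I,\qquad\Psi_k=V_kV_k^*\qquad(0\le k\le N).$$
Since $R\mathcal E_k\subset\mathcal F_{k-1}\perp\mathcal E_k$, identity (16) gives $V_k^*JV_k=0$. Hence $\Psi_kJ\Psi_k=0$, and these coefficients define a discrete symplectic system.

We claim that
$$Z_k(\bar\lambda)^*V_ks=s(\lambda)\qquad(s\in\mathcal E_k).\tag{17}$$
For $j<k$ and $p\in\mathcal E_j$, identity (16) gives
$$(p,V_j^*J^*V_ks)=-\theta(p)^*J\theta(s)=(p,Rs).$$
So $s_j:=V_j^*J^*V_ks$ is the component of $Rs$ in $\mathcal E_j$, and $\sum_{j<k}s_j=Rs$.

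By (1), $Z_k(\lambda)=Z_0+\lambda\sum_{j<k}J\Psi_jZ_j(\lambda)$. Induction on $k$ now gives
$$Z_k(\bar\lambda)^*V_ks=s(0)+\lambda\sum_{j<k}Z_j(\bar\lambda)^*V_js_j=s(0)+\lambda(Rs)(\lambda)=s(\lambda).$$
This proves (17).

By (17), $V_k$ is injective, so $V_k^*$ is onto $\mathcal E_k$. Also by (17), $\hat f=\sum_kV_k^*f_k$ for $f\in\mathcal H_0$. Since $\|f\|^2=\sum_k\|V_k^*f_k\|^2$, the map $f\mapsto\hat f$ is an isometry of $\mathcal H_0$ onto $\mathcal P$. We use it to identify $\mathcal H$ with $L^2(\tau)\oplus\overline{\mathcal P''}$.

**Step 4: WAC.** By (13), all elements of $\mathcal P$ take values in $X$. We show by induction on the degree that every $p\in\mathcal P_N(\tau)$ does too.

Put $u=(Rp)''$. This polynomial is zero or has smaller degree than $p$, and it lies in $\mathcal P_N(\tau)$. So it takes values in $X$. The polynomial $p-tu$ lies in $\mathcal P_N(\tau)$ and satisfies $R(p-tu)=(Rp)'\in\mathcal Q$. Hence $p-tu\in\mathcal P$, and $p$ takes values in $X$.

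The last condition in (iii) now gives $X=\mathbb C^n$.

**Step 5: the realization.** Let $T$ be the orthogonal sum of multiplication by $t$ in $L^2(\tau)$ and the relation $\{0\}\times\overline{\mathcal P''}$. It is self-adjoint.

Let $(u,h)\in T_0$. By (14), $\hat h=t\hat u$. Thus $\hat u=R\hat h\in\mathcal P'$ has no component in $\overline{\mathcal P''}$, and the $L^2(\tau)$-component of $\hat h$ is $t\hat u$. So $(u,h)\in T$, and $T$ is a realization. Identity (6) holds by construction, so $\tau$ is its spectral measure. This proves (ii).

**Finite $N$.** Density of $\mathcal P_N(\tau)$ forces $\dim L^2(\tau)<\infty$, so $\tau$ has finite support. For a measure with finite support, the first and last conditions in (iii) are automatic, and $\dim L^2(\tau)=\sum_t\operatorname{rank}\tau(\{t\})$. The block Hankel matrix is the Gram matrix of the monomials of degree at most $N$. Its rank is therefore the dimension of their span in $L^2(\tau)$. ∎

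## 7. Consequences and examples

### The expansion of Bohner, Došlý and Kratz

Let $N<\infty$, choose isotropic subspaces $G_k\supset W_k$, and put
$$\mathcal A_G=\{z:z_0\in A,\ z_{N+1}\in B,\ S_kz_{k+1}-z_k\in G_k\text{ for all }k\}\supset\mathcal A .$$

**Corollary 3.** *Every $z\in\mathcal A_G$ equals its eigenfunction series in the seminorm if and only if $q(z,y)=0$ for all $z\in\mathcal A_G$ and $y\in\mathcal Y$. This holds whenever $q(z,z)-t\|z\|^2\ge0$ on $\mathcal A_G$ for some real $t$.*

*Proof.* The first assertion is Theorem A(b). By (8), the form $q_t=q-t\langle\cdot,\cdot\rangle$ is Hermitian on $\mathcal A_G$. For $y\in\mathcal Y$ we have $q_t(y,y)=0$. If $q_t\ge0$, Cauchy–Schwarz gives $0=q_t(z,y)=q(z,y)$. ∎

The setting of [BDK] is the case
$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\quad A=B=\{0\}\times\mathbb C^n,\quad G_k=S_kA,\quad S_k^*\Psi_kS_k=\operatorname{diag}(\Omega_k,0),$$
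with $\Omega_k\ge0$. There $\mathcal A_G$ is the space of admissible sequences $z=(x,u)$ with $x_0=x_{N+1}=0$, and $q$ is the usual quadratic functional. The corollary thus gives the exact range of validity of that expansion.

Some condition is needed, although [Z, Theorem 1.1] quotes the result without one. Take $n=1$, $N=2$, $(\Omega_0,\Omega_1,\Omega_2)=(1,0,0)$, and the system
$$x_{k+1}=-u_k,\qquad u_{k+1}=x_k-\lambda\Omega_kx_{k+1}.$$
With $x_0=x_3=0$ it gives $x_1=0$ and $x_2=\lambda x_1=0$, so there are no eigenfunctions. Yet $x=(0,1,0,0)$ is the first component of an admissible sequence of norm $1$.

### The gap between (2) and (5)

Let $S_k=I$ and $\operatorname{rank}\Psi_k=n$. Then $K_k=W_k$ and $L_{k+1}=W_k$. With $W_{-1}=A$ and $W_{N+1}=B$, formula (5) becomes
$$r=n(N+1)-\sum_{k=0}^{N+1}\dim(W_{k-1}\cap W_k)+\dim\mathcal N .$$
For a constant weight with $W_0$ transversal to $A$ and $B$, this gives $r=n$ for every $N$. The bound (2) gives only $r\le n(N+1)$.

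If instead all consecutive subspaces are transversal, then $r=n(N+1)$ and every $z\in\mathcal A$ equals its series at every point.

### Sharpness of (7)

Apply the construction of Section 6 with $n=1$ and $N=\infty$ to two measures.

- For $\tau=0$, it gives $\Psi_0=Z_0Z_0^*$ and $\Psi_k=0$ for $k\ge1$. Here $\mathcal M_0=0$ and $\dim\mathcal M=1$.
- For Lebesgue measure on $[0,1]$, it gives $\mathcal M=0$ and $\operatorname{rank}\Psi_k=1$. Hence $\delta_k=0$ and $\rho_k=1$ for all $k$.

The direct sum of $n-m$ copies of the first system and $m$ copies of the second has $\limsup\rho_k=m$ and gives equality in (7), for each $0\le m\le n$.

### Spectral measures without moments

For $n=1$ and $N=\infty$, condition (iii) reduces to the classical one: all moments are finite and polynomials are dense. For $n=2$ the class is much larger.

**Corollary 4.** *Let $\mu$ be any positive measure with $\int(1+t^2)^{-1}d\mu<\infty$, for example Lebesgue measure on $\mathbb R$. There is a half-line system with $n=2$, satisfying WAC, that has a spectral measure $\tau$ with $\tau_{11}=\mu$.*

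*Proof.* Put $\varphi(t)=(1+t^2)^{-1}+e^{-t^2}$ and
$$d\tau=\begin{pmatrix}1&\varphi\\ \varphi&\varphi^2\end{pmatrix}d\mu .$$
Since $\varphi$ is bounded, $\int(1+t^2)^{-1}d\tau<\infty$. The map $p\mapsto p_1+\varphi p_2$ identifies $L^2(\tau)$ with $L^2(\mu)$.

For a scalar polynomial $s$, this map sends $(-s,(1+t^2)s)$ to $(1+t^2)e^{-t^2}s$. These functions are dense in $L^2(\mu)$. Indeed, the measure $(1+t^2)^2e^{-2t^2}d\mu$ has finite exponential moments, so polynomials are dense in its $L^2$ space.

The polynomials $(0,1)$ and $(-1,1+t^2)$ belong to $\mathcal P_\infty(\tau)$, and their values at $0$ span $\mathbb C^2$. Theorem C now applies. ∎
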